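\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\numberwithin{equation}{section}

\title{Tilings of the Sphere by Congruent Equilateral Pentagons: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Akama, Wang and Yan showed that the sphere has exactly eight edge-to-edge tilings by congruent equilateral pentagons, by solving more than 400 polynomial systems on a computer. We give a self-contained proof that can be checked by hand. It uses a half-angle identity for equilateral pentagons, a count of the vertices containing the two largest angles, and a reduction to tilings by rhombi.
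\end{abstract}

\section{Introduction}

The classification of edge-to-edge tilings of the sphere by congruent pentagons is divided according to which sides of the pentagon have equal length \cite{wy1,wy2,awy,cly2}. The equilateral case was settled by Akama, Wang and Yan \cite{awy}. In this paper, we give a shorter and more elementary proof of their theorem.

\begin{theorem*}
Up to isometry, the edge-to-edge tilings of the sphere by congruent equilateral pentagons are the following eight:
\begin{enumerate}
\item The pentagonal subdivision tilings with $12$, $24$ and $60$ tiles.
\item The earth map tilings with $16$ and $20$ tiles, and two earth map tilings with $24$ tiles.
\item The flip modification of the earth map tiling with $20$ tiles.
\end{enumerate}
\end{theorem*}

The tiling with $12$ tiles is the regular dodecahedron. The other seven come from tilings by congruent rhombi. Let the rhombus have angles $\phi,\phi'$. A {\em marking} of the rhombus tiling is a choice of one side of each edge, such that every rhombus is chosen by exactly two opposite edges. Cut each rhombus between the midpoints of its other two edges, and label the corners as in Figure \ref{rhombus}. The result is a pattern of pentagons, in which the corners $\theta,\psi,\psi'$ meet at each midpoint.

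\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw (0,0) rectangle (3,2.4);
\draw[line width=2.5, gray] (0.08,0.6) -- (0.08,1.8) (2.92,0.6) -- (2.92,1.8);
\node at (0.3,0.3) {\small $\phi$};
\node at (2.7,2.1) {\small $\phi$};
\node at (0.3,2.1) {\small $\phi'$};
\node at (2.7,0.3) {\small $\phi'$};
\draw[->, very thick] (3.6,1.2) -- (4.8,1.2);
\begin{scope}[xshift=5.9cm]
\draw (0,0) -- (1.5,0.45) -- (3,0) -- (3.5,1.2) -- (3,2.4) -- (1.5,1.95) -- (0,2.4) -- (-0.5,1.2) -- cycle
      (1.5,0.45) -- (1.5,1.95);
\node at (0.15,0.33) {\small $\phi$};
\node at (-0.25,1.2) {\small $\theta$};
\node at (0.2,2.05) {\small $\phi'$};
\node at (1.25,1.72) {\small $\psi'$};
\node at (1.25,0.65) {\small $\psi$};
\node at (2.85,2.07) {\small $\phi$};
\node at (3.25,1.2) {\small $\theta$};
\node at (2.85,0.35) {\small $\phi'$};
\node at (1.8,0.65) {\small $\psi'$};
\node at (1.75,1.72) {\small $\psi$};
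\end{scope}
\end{tikzpicture}
\caption{A marked rhombus and its two pentagons.}
\label{rhombus}
\end{figure}

The rhombic dodecahedron and the rhombic triacontahedron give the {\em pentagonal subdivision tilings} with $24$ and $60$ tiles. The trapezohedron, with $n$ rhombi around each of two poles, gives the {\em earth map tiling} with $4n$ tiles. For $n=5$, the trapezohedron has two congruent halves that can be glued in a second way. This gives the {\em flip modification}, which is also described as a rotation modification in \cite{cly2}.

The proof in \cite{awy} tabulates the possible angle combinations at degree $3$ vertices, and computes the pentagon by Gr\"obner bases in each of more than 400 resulting cases. It also relies on the classification of tilings with $12$ tiles \cite{ay,gsy}, and on the classification of pentagonal tilings with at most two vertices of degree $>3$ \cite{yan}. We know of no other proof, and we use none of these results.

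Our argument has three steps. In Section \ref{angle}, we derive an identity between differences of angles of an equilateral pentagon. It fixes the cyclic order of the angles and yields a few linear inequalities. In Section \ref{vertex}, we ask whether the largest angle ever shares a vertex with itself or with the second largest angle. If it does, then the pentagon is convex and the inequalities lead to the pentagonal subdivisions. If it does not, then counting leads to the earth maps. In Section \ref{tiling}, we read off the tilings from rhombi. The pentagons themselves are given by the roots of one convex function, studied in Section \ref{calculation}. The only numerical work is about twenty evaluations of elementary functions, all of which are displayed.

Several ingredients are taken from earlier work. The counting facts in Lemma \ref{count} and the method of matching adjacent angles are from Wang and Yan \cite{wy1}. The statement about signs in Lemma \ref{identity} is a case of \cite[Lemma 1]{wy2}, and the resulting order of the angles is used in \cite{awy} to filter the computed solutions. Starting from this order follows the treatment of the planar problem by Hirschhorn and Hunt \cite{hh} and Bagina \cite{bagina}. Cheung, Luk and Yan \cite{cly1} express the closing of a polygon as a product of rotations, and our identity comes from lifting this product to quaternions. The construction in Figure \ref{rhombus} is Yan's simple pentagonal subdivision \cite{yan2}. The rhombus tilings we meet are known \cite{sa}, and Barish, Luk and Yan \cite{bly} give another derivation of the pentagonal tilings from their vertices. We prove all that we need from these sources.

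As in \cite{awy}, a tile is bounded by a simple closed curve made of five great arcs, and every vertex has degree $\ge 3$. The tile need not be convex, and isometries include reflections. We denote the number of tiles by $f$ and the edge length by $a$.

\section{Angle in Equilateral Pentagon}
\label{angle}

By Euler's formula, the tiling has $\frac32f+2$ vertices. Their degrees add up to $5f$. Hence the numbers $v_k$ of vertices of degree $k$ satisfy
\begin{equation}\label{euler}
{\textstyle\sum}_{k\ge 4}(k-3)v_k=\tfrac12f-6.
\end{equation}
In particular, $f$ is even and at least $12$. A tile has area $\sigma=\frac4f\pi\le\frac13\pi$, and the sum of its angles is $3\pi+\sigma$. We have $a<\pi$, since adjacent sides meet only once. We write
\[
\lambda=2\cos\tfrac a2\in(0,2),\qquad \rho_\theta=\lambda\sin\tfrac\theta2 .
\]

\begin{lemma}\label{identity}
If a simple equilateral pentagon has angles $\phi,\theta,\phi',\psi',\psi$ in cyclic order, then
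\[
\sin\tfrac{\psi-\psi'}2=\rho_\theta\sin\tfrac{\phi'-\phi}2.
\]
In particular, $\psi-\psi'$ and $\phi'-\phi$ have the same sign, or both vanish. Moreover,
\begin{equation}\label{double}
0<2(\phi'-\phi)\le\psi-\psi'\le\pi\quad\text{implies}\quad \phi'-\phi>|\pi-\theta|.
\end{equation}
\end{lemma}

We call $\theta$ the {\em apex} in the lemma. See the left of Figure \ref{pentagon}.

\begin{proof}
Identify unit tangent vectors of the sphere with unit quaternions up to sign, in such a way that moving forward by $a$ and turning left by $\pi-\theta$ are the right multiplications by $T=e^{\qi a/2}$ and $R_\theta=e^{\qk(\pi-\theta)/2}$. A path with five sides of length $a$ and the given angles closes up exactly when
\[
R_\phi TR_\theta TR_{\phi'}TR_{\psi'}TR_\psi T=\pm1 .
\]
For a simple pentagon the sign is $-$. Indeed, by the theorem of turning tangents, the loop of tangent vectors is homotopic to one full turn at a point.

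Let $V=R_\phi TR_\theta TR_{\phi'}$, $\xi=\frac12(\phi'-\phi)$ and $\eta=\frac12(\psi-\psi')$. By $T\qk T=\qk$ and $\qi R_\theta=R_\theta^{-1}\qi$, we have
\[
V=-e^{-\qk(\phi+\phi')/2}(\cos a\sin\tfrac\theta2+\qk\cos\tfrac\theta2)+\sin a\sin\tfrac\theta2\,e^{\qk\xi}\qi .
\]
The product above equals $-1$ if and only if $TVT=-(R_{\psi'}TR_\psi)^{-1}$, which is
\begin{equation}\label{closure}
TVT=\cos\tfrac a2\,e^{\qk(\psi+\psi')/2}+\sin\tfrac a2\,e^{\qk\eta}\qi .
\end{equation}
The map $V\mapsto TVT$ multiplies the part spanned by $1,\qi$ by $e^{\qi a}$, and fixes $\qj,\qk$. Hence the $\qj$-component of \eqref{closure} is $\sin a\sin\frac\theta2\sin\xi=\sin\frac a2\sin\eta$. This is the identity. The statement about signs follows from $\xi,\eta\in(-\pi,\pi)$.

Under the hypothesis of \eqref{double}, we have $\sin2\xi\le\sin\eta<2\sin\frac\theta2\sin\xi$. Hence $\cos\xi<\cos\frac{\pi-\theta}2$, which is the conclusion.
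\end{proof}

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\foreach \x in {0,1}
\draw[xshift=4*\x cm] (90:1.2) -- (162:1.2) -- (234:1.2) -- (306:1.2) -- (18:1.2) -- cycle;
\node at (90:0.88) {\small $\theta$};
\node at (162:0.88) {\small $\phi$};
\node at (234:0.88) {\small $\psi$};
\node at (306:0.86) {\small $\psi'$};
\node at (18:0.86) {\small $\phi'$};
\begin{scope}[xshift=4cm]
\node at (90:0.88) {\small $\alpha$};
\node at (162:0.88) {\small $\delta$};
\node at (234:0.88) {\small $\gamma$};
\node at (306:0.88) {\small $\beta$};
\node at (18:0.88) {\small $\epsilon$};
\end{scope}
\end{tikzpicture}
\caption{The apex $\theta$, and the arrangement of $\alpha>\beta>\gamma>\delta>\epsilon$.}
\label{pentagon}
\end{figure}

\begin{lemma}\label{order}
The angles of the tile satisfy one of the following.
\begin{enumerate}
\item They are all equal.
\item They are $\theta,\phi,\psi,\psi,\phi$ in cyclic order, with $\psi$ strictly between $\theta$ and $\phi$.
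\item They are $\alpha,\delta,\gamma,\beta,\epsilon$ in cyclic order, with $\alpha>\beta>\gamma>\delta>\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two corners are $\phi,\phi'$ or $\psi,\psi'$ for some apex. If they have equal angles, then the angles are $\theta,\phi,\psi,\psi,\phi$ by Lemma \ref{identity}. The lemma with apex $\phi$ shows that $\theta-\psi$ and $\psi-\phi$ have the same sign or both vanish. This gives the first two possibilities.

If the angles are distinct, then name them $\alpha,\delta,\gamma,\beta,\epsilon$ in cyclic order, with $\alpha$ the largest and $\delta>\epsilon$. The apex $\alpha$ gives $\beta>\gamma$, and the apex $\epsilon$ gives $\gamma>\delta$.
\end{proof}

The letters $\alpha,\beta,\gamma,\delta,\epsilon$ always refer to the third possibility. We will use the identity at four apexes:
\begin{align}
\sin\tfrac{\beta-\gamma}2&=\rho_\alpha\sin\tfrac{\delta-\epsilon}2, \label{Ia}\\
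\sin\tfrac{\alpha-\delta}2&=\rho_\beta\sin\tfrac{\gamma-\epsilon}2, \label{Ib}\\
\sin\tfrac{\alpha-\epsilon}2&=\rho_\gamma\sin\tfrac{\beta-\delta}2, \label{Ic}\\
\sin\tfrac{\gamma-\delta}2&=\rho_\epsilon\sin\tfrac{\alpha-\beta}2. \label{Ie}
\end{align}

\begin{lemma}\label{ineq}
A tile with five distinct angles has the following properties.
\begin{enumerate}
\item If $\alpha+\gamma\le2\pi$, then $\gamma+\delta<\beta+\epsilon$.
\item If $\alpha+\beta+\epsilon\le2\pi$, then $\pi<\gamma+\delta<\beta+\epsilon$, $\alpha<\pi$, and
\[
\alpha-\beta<\gamma-\delta<2(\alpha-\beta).
\]
\item If $\alpha+\gamma+\epsilon=2\pi$, then $\beta>\frac23\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $(\alpha-\epsilon)+(\beta-\delta)\ge2\pi$, then $\beta-\delta-\epsilon\ge2\pi-\alpha\ge\gamma$, and we are done. Otherwise $\sin\frac{\alpha-\epsilon}2>\sin\frac{\beta-\delta}2$, and \eqref{Ic} gives $\rho_\gamma>1$. By $\gamma<\alpha\le2\pi-\gamma$, we get $\rho_\alpha\ge\rho_\gamma>1$. Since $\delta<\pi$, \eqref{Ia} gives $\beta-\gamma>\delta-\epsilon$.

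2. The angle sum gives $\gamma+\delta>\pi$. By the first part, $\beta+\epsilon>\pi$ and so $\alpha<\pi$. Thus the pentagon is convex. Let $A,B,C,D,E$ be the corners with angles $\alpha,\beta,\gamma,\delta,\epsilon$.

Suppose $AB\le a$. Then $\angle ACB\le\angle BAC$ in the triangle $ABC$, and $\angle DCA=\angle DAC$ in the isosceles triangle $ADC$. Hence $\gamma\le\angle DAB$. Symmetrically, $\delta\le\angle ABC$. Adding the three angles of the triangle $AEB$, we get $\alpha+\beta+\epsilon>\gamma+\delta+\pi>2\pi$, a contradiction. Therefore $AB>a$. By $\sin\frac{AB}2=\sin a\sin\frac\epsilon2$, this means $\rho_\epsilon>1$. Then \eqref{Ie} gives $\gamma-\delta>\alpha-\beta$.

If $\gamma-\delta\ge2(\alpha-\beta)$, then \eqref{double} with apex $\epsilon$ gives $\alpha-\beta>\pi-\epsilon$. This contradicts $\alpha<\pi$.

3. We have $\beta+\delta=\pi+\sigma$. Suppose $\beta\le\frac23\pi$. Then $\frac13\pi<\delta<\frac23\pi$, so that $\omega=\frac13\pi-\frac12\delta$ lies in $(0,\frac16\pi)$. The first part gives $\gamma-\epsilon<\beta-\delta\le2\omega$. Hence the right side of \eqref{Ib} is less than $\sqrt3\sin\omega<\sin2\omega$. The left side is $\sin\frac{\gamma+\delta+\epsilon}2$. It is greater than $\sin2\omega$, because
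\[
2\omega<\delta<\tfrac12(\gamma+\delta+\epsilon)<\tfrac12\beta+\delta\le\pi-2\omega.\qedhere
\]
\end{proof}

\section{Calculation of the Pentagon}
\label{calculation}

In this section, we assume $\theta+\psi+\psi'=2\pi$ and $0<\phi<\phi'<\pi$. Then $\phi+\phi'=\pi+2\tau$, where $\tau=\frac12\sigma=\frac2f\pi$. We regard $\phi,\phi'$ as given. Let $u=\cos a=\frac12\lambda^2-1$, $s=\sin\frac\theta2$ and $c=\cos\frac\theta2$. Then
\[
V=(us\sin\tau-c\cos\tau)+(us\cos\tau+c\sin\tau)\qk+s\sin a\,e^{\qk\xi}\qi,
\]
and the components of \eqref{closure} along $\qk,1,\qi,\qj$ are
\begin{align}
(\tfrac12\lambda-u\cos\tau)s&=c\sin\tau, \label{Ck}\\
(\tfrac12\lambda-u\cos\tau)c&=((1-u^2)\cos\xi-u^2\sin\tau)s, \label{C1}\\
\cos\eta&=\lambda u(\cos\xi+\sin\tau)s-\lambda c\cos\tau, \label{Ci}\\
\sin\eta&=\lambda s\sin\xi. \label{Cj}
\end{align}
The first equation says
\[
\cot\tfrac\theta2=g(\lambda),\qquad g(\lambda)=\frac{\frac12\lambda-u\cos\tau}{\sin\tau}.
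\]
Substitute this into the second, and use $1-u^2=\frac14\lambda^2(4-\lambda^2)$. With $\mu=\lambda-\frac2\lambda$ and $K=\sin\tau\cos\xi>0$, the second equation becomes $G(\lambda)=0$, where
\[
G(\lambda)=1-2\mu\cos\tau+\mu^2-K(4-\lambda^2).
\]
Thus $\lambda$ is a root of $G$, and the root determines $\theta$, $\eta$ and the whole pentagon.

The function $G$ is a linear function plus positive multiples of $\lambda^2,\lambda^{-1},\lambda^{-2}$. So it is strictly convex and has at most two roots. We also have $G(2)>0$. The function $g$ is strictly concave, with $g(0)=\cot\tau>3$ and $g(2)>0$. So it is positive on $[0,2]$.

\begin{lemma}\label{bound}
If the tile satisfies $\alpha+\gamma+\epsilon=2\beta+\delta=2\pi$, then $f\le24$.
\end{lemma}

\begin{proof}
Take the apex $\theta=\gamma$. Then $\phi'=\beta=\pi-2\tau$, $\phi=\delta=4\tau$ and $K=\sin\tau\sin3\tau$. Let $z=1-\mu>0$ and $h=4\sin^2\frac\tau2$. By $4-\lambda^2=\frac{\lambda(\lambda+2)}{\lambda+1}z\le\frac83z$, we have
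\[
G(\lambda)\ge z^2-(h+\tfrac83K)z+h .
\]
The right side is always positive if $h+\frac83K<2\sqrt h$, which means
\[
\sin\tfrac12\tau+\tfrac23(\sin\tfrac52\tau+\sin\tfrac72\tau)<1 .
\]
The left side increases on $(0,\frac1{13}\pi]$, and equals $0.9982\ldots$ at $\frac1{13}\pi$. Hence $G$ has no root for $f\ge26$.
\end{proof}

Table \ref{values} lists the five pairs $\phi',\phi$ that will occur. It gives the rounded values of $G$, $g$ and $L(\lambda)=\lambda u(\cos\xi+\sin\tau)$ at a test point $\lambda_0$.

\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|cc|c||c|ccc|}
\hline
$f$ & $\phi'$ & $\phi$ & condition & $\lambda_0$ & $G(\lambda_0)$ & $g(\lambda_0)$ & $L(\lambda_0)$\\
\hline\hline
24 & $\frac23\pi$ & $\frac12\pi$ & $\theta>\phi'$ & 1.90 & $-0.0165$ & 0.666 & 1.873\\
60 & $\frac23\pi$ & $\frac25\pi$ & $\theta>\phi'$ & 1.95 & $-0.0030$ & 0.753 & 1.789\\
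\hline
16 & $\frac34\pi$ & $\frac12\pi$ & $\theta>\phi$ & 1.75 & $-0.0847$ & 1.004 & 1.215\\
20 & $\frac45\pi$ & $\frac25\pi$ & $\theta>\phi$ & 1.85 & $-0.0157$ & 0.804 & 1.471\\
24 & $\frac56\pi$ & $\frac13\pi$ & & 1.82 & $+0.0011$ & 1.067 & 1.154\\
\hline
\end{tabular}
\caption{The five pairs of angles.}
\label{values}
\end{table}

\begin{lemma}\label{exist}
For each of the first four rows of Table \ref{values}, there is a simple equilateral pentagon with the given $\phi',\phi$ and with $\theta+\psi+\psi'=2\pi$, and at most one such pentagon satisfies the listed condition. For the last row, there are exactly two such pentagons, and their edge lengths differ.
\end{lemma}

\begin{proof}
In the first four rows, $G$ has exactly one root in $(\lambda_0,2)$. In the last row, $G(1.84)=-0.00013\ldots$, so both roots of $G$ lie in $(\lambda_0,2)$. By concavity, $g\ge g(\lambda_0)$ on $(0,\lambda_0]$ and $g<g(\lambda_0)$ on $(\lambda_0,2)$.

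In the first three rows, the condition says $g(\lambda)<\frac1{\sqrt3}$, $\frac1{\sqrt3}$, $1$ respectively. This forces $\lambda>\lambda_0$. In the fourth row, the smaller root is $\lambda=1/\sin\frac15\pi=1.70\ldots$. Indeed, this value gives $u=\frac1{\sqrt5}$, $2\mu\cos\tau=1$ and $\mu^2=\frac{5-\sqrt5}{10}=K(4-\lambda^2)$. It also gives $g(\lambda)=\cot\frac15\pi$, so that $\theta=\phi$ and the condition fails. This proves the upper bounds.

It remains to construct a simple pentagon from each root $\lambda\in(\lambda_0,2)$. Define $\theta\in(0,\pi)$ by $\cot\frac\theta2=g(\lambda)$. Then \eqref{Ck} and \eqref{C1} hold. Since both sides of \eqref{closure} are unit quaternions, there is $\eta$ satisfying \eqref{Ci} and \eqref{Cj}, and we may take $\eta\in(0,\pi)$. We have
\[
\cos\eta+c=s\big(L(\lambda)-(\lambda\cos\tau-1)g(\lambda)\big)>s\big(L(\lambda_0)-g(\lambda_0)\big)>0 .
\]
Hence $\eta<\pi-\frac\theta2$. We get angles $\psi'=\pi-\frac\theta2-\eta\in(0,\pi)$ and $\psi=\pi-\frac\theta2+\eta\in(0,2\pi)$, and a closed path with the five angles.

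Join the corner $\psi$ to the corners $\theta$ and $\phi'$, and consider the three triangles formed. The two outer ones are isosceles with top angles $\phi,\psi'\in(0,\pi)$, so they are positively oriented. Their base angles are acute, because $\lambda>\sqrt2$ means $a<\frac12\pi$. The middle triangle has an angle equal to $\phi'$ minus such a base angle. This lies in $(0,\pi)$ by $\frac12\pi<\phi'<\pi$, so the middle triangle is positively oriented too. The three triangles thus occupy consecutive sectors at their common corner, of total angle less than $\frac12\pi+\pi+\frac12\pi$. Therefore they do not overlap, and their union is a simple pentagon. Its angles agree with the five given ones modulo $2\pi$, and hence exactly.
\end{proof}

\section{Angle Combination at Vertex}
\label{vertex}

We write $\beta^2\delta$ for a vertex whose corners are $\beta,\beta,\delta$, and $\beta^2\cdots$ for a vertex with at least two $\beta$. This section is the proof of the following.

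\begin{proposition}\label{avc}
If the tiling is not the regular dodecahedron, then the tile has five distinct angles, and all vertices belong to one of the following collections:
\begin{align*}
f=24&\colon\{\alpha\beta\delta,\gamma^3,\epsilon^4\}, &
f=16&\colon\{\alpha\gamma\epsilon,\beta^2\delta,\delta^4\},\\
f=36&\colon\{\alpha\beta\delta,\gamma^3,\gamma\epsilon^3\}, &
f=20&\colon\{\alpha\gamma\epsilon,\beta^2\delta,\beta\delta^3,\delta^5\},\\
f=60&\colon\{\alpha\beta\delta,\gamma^3,\epsilon^5\}, &
f=24&\colon\{\alpha\gamma\epsilon,\beta^2\delta,\delta^6\}.
\end{align*}
The first two combinations in the collection do occur.
\end{proposition}

Two combinations are {\em comparable} if the order of the angles forces one to have a larger sum than the other. In that case they cannot both be vertices.

We write $[\gamma\delta]$ for the side of a tile directed from its corner $\gamma$ to its corner $\delta$. We write $[\gamma\delta]\sim[\beta\epsilon]$, and say the sides are {\em matched}, if two tiles share an edge with $\gamma,\beta$ at one end and $\delta,\epsilon$ at the other.

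\begin{lemma}\label{count}
At most $\frac12f-6$ vertices have degree $>3$, and $v_3>f$. Moreover, there is a {\em special tile}, which has at least four vertices of degree $3$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{euler}, and gives $v_3\ge f+8$. The number of corners at vertices of degree $>3$ is at most $\sum_{k\ge4}4(k-3)v_k<2f$. Hence some tile has at most one of them.
\end{proof}

By $v_3>f$, a set of $f$ corners cannot supply one corner to every degree $3$ vertex, and a set of $2f$ corners cannot supply two.

\subsection{Two Angles Are Equal}

If all angles are equal, then a degree $3$ vertex shows that they are $\frac23\pi$. The tile is then the face of the regular dodecahedron, and one tile determines the tiling.

Suppose the angles are $\theta,\phi,\psi,\psi,\phi$, with $\psi$ strictly between $\theta$ and $\phi$. By $v_3>f$, some degree $3$ vertex has no $\theta$, and the degree $3$ vertices do not all have the same combination. Among the ten combinations of degree $3$, the incomparable pairs are
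\[
\{\theta^2\phi,\theta\psi^2\},\quad
\{\theta^2\phi,\psi^3\},\quad
\{\theta\phi^2,\psi^3\},\quad
\{\theta\phi\psi,\psi^3\},\quad
\{\theta\phi^2,\phi\psi^2\}.
\]
No three combinations are pairwise incomparable. So the degree $3$ vertices form exactly one of the last four pairs.

For $\{\theta^2\phi,\psi^3\}$, a special tile has a side $[\phi\psi]$ with both ends of degree $3$. It must be matched with $[\theta\phi]$. This gives a degree $3$ vertex $\phi\psi\cdots$, a contradiction.

For $\{\theta\phi^2,\psi^3\}$, the angle sum gives $f=12$, so all vertices have degree $3$. The three sides $[\psi\phi]$ at a vertex $\psi^3$ cannot be matched in pairs. One of them is matched with $[\psi\psi]$, and again we get a vertex $\phi\psi\cdots$.

For the last two pairs, we have $\theta-\psi=\psi-\phi\ne0$. Lemma \ref{identity} with apexes $\phi$ and $\psi$ gives $\rho_\phi=1$ and $\rho_\psi=2\cos\frac{\psi-\phi}2$. Hence
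\[
\sin\tfrac\psi2=2\cos\tfrac{\psi-\phi}2\sin\tfrac\phi2=\sin\tfrac\psi2+\sin\tfrac{2\phi-\psi}2 .
\]
Since $|2\phi-\psi|<2\pi$ for both pairs, we get $\psi=2\phi$ and $\theta=3\phi$. Then $\phi=\frac13\pi$ or $\frac25\pi$, and the angle sum $9\phi$ is not in $(3\pi,\frac{10}3\pi]$, a contradiction.

From now on, the five angles are distinct.

\subsection{There Is a Vertex $\alpha^2\cdots$ or $\alpha\beta\cdots$}

We have $\alpha+\beta+\epsilon\le2\pi$, so the second part of Lemma \ref{ineq} applies. By $\alpha+\beta+2\epsilon>2\pi$, the given vertex has degree $3$. The inequalities in the lemma imply
\begin{equation}\label{chain}
\alpha+\gamma+\delta<2\pi,\qquad
\alpha+\beta+\delta<2\beta+\gamma,\qquad
\beta+2\gamma<2\alpha+\epsilon .
\end{equation}
By the first of these and $\alpha+\beta+\epsilon\le2\pi$, a degree $3$ vertex containing $\delta$ or $\epsilon$ is one of
\[
\alpha^2\delta,\quad\alpha\beta\delta,\quad\beta^2\delta,\quad\alpha^2\epsilon,\quad\alpha\beta\epsilon .
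\]
Any other degree $3$ vertex either is one of the mutually comparable $\alpha\gamma^2,\beta\gamma^2,\gamma^3$, or has sum $\ge2\beta+\gamma$.

\subsubsection*{Case. $\alpha^2\epsilon$ is a vertex}

By \eqref{chain}, $\beta\gamma^2$ and $\gamma^3$ are not vertices. So every degree $3$ vertex other than $\alpha\gamma^2$ has at least two corners from $\alpha,\beta$. By $v_3>f$, we find that $\alpha\gamma^2$ is a vertex. Some degree $3$ vertex has no $\alpha$, and it is $\beta^3$, $\beta^2\gamma$ or $\beta^2\delta$.

If $\beta^3$ or $\beta^2\gamma$ is a vertex, then $\alpha+\beta+\delta<2\pi<2\alpha+\delta$. So $\delta$ is at no degree $3$ vertex, and the side $[\epsilon\beta]$ of a special tile has both ends of degree $3$. It is matched with $[\alpha\delta]$ or $[\alpha\epsilon]$. But no degree $3$ vertex is $\beta\delta\cdots$ or $\beta\epsilon\cdots$.

If $\beta^2\delta$ is a vertex, let $\alpha-\beta=2p$ and $\gamma-\delta=2r$. The three vertices give $\delta-\epsilon=4p$ and $\beta-\gamma=2p+2r$. By \eqref{Ia}, \eqref{Ie} and $\rho_\alpha>\rho_\epsilon$, we have
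\[
\frac{\sin(p+r)}{\sin2p}>\frac{\sin r}{\sin p}.
\]
This means $\sin(p-r)>0$, contradicting $p<r$.

\subsubsection*{Case. $\alpha\beta\epsilon$ is a vertex}

By \eqref{chain}, the only other possible degree $3$ vertices are $\beta^2\delta$ and one of $\alpha\gamma^2,\beta\gamma^2,\gamma^3$. Some degree $3$ vertex has no $\beta$, so $\alpha\gamma^2$ or $\gamma^3$ is a vertex.

Suppose $\beta^2\delta$ is not a vertex. Since some degree $3$ vertex has no $\alpha$, the degree $3$ vertices are $\alpha\beta\epsilon$ and $\gamma^3$. The side $[\gamma\beta]$ of a special tile then has both ends of degree $3$, and is matched with $[\gamma\beta]$ or $[\gamma\delta]$. But no degree $3$ vertex is $\beta^2\cdots$ or $\beta\delta\cdots$.

So $\beta^2\delta$ is a vertex, and $\alpha-\beta=\delta-\epsilon$. If $\gamma^3$ is a vertex, then
\[
\gamma-\delta=2(\beta-\gamma)>2(\delta-\epsilon)=2(\alpha-\beta),
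\]
contradicting Lemma \ref{ineq}. If $\alpha\gamma^2$ is a vertex, then $\gamma-\epsilon=\beta-\gamma$ and $\alpha-\delta=2(\beta-\gamma)$. By \eqref{double} with apex $\beta$, we get $\beta-\gamma>\pi-\beta$. This means $\gamma+\delta<\pi$, again contradicting Lemma \ref{ineq}.

\subsubsection*{Case. No degree $3$ vertex contains $\epsilon$}

The side $[\delta\gamma]$ of a special tile has both ends of degree $3$. The matching side starts at $\alpha$ or $\beta$, and does not end at $\delta$ or $\epsilon$. So it is $[\beta\gamma]$, and there are degree $3$ vertices $\beta\delta\cdots$ and $\gamma^2\cdots$. The given vertex $\alpha^2\cdots$ or $\alpha\beta\cdots$ shows that $2\beta+\delta<2\pi$. Hence $\alpha\beta\delta$ is a vertex. By \eqref{chain}, there is just one other combination of degree $3$, namely $\alpha\gamma^2$, $\beta\gamma^2$ or $\gamma^3$. It is $\gamma^3$, because no angle appears at all degree $3$ vertices.

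Now $\gamma=\frac23\pi$, $\epsilon=\frac13\pi+\sigma$ and $\gamma-\delta=(\alpha-\beta)+2(\beta-\gamma)$. Then Lemma \ref{ineq} gives
\[
\alpha-\beta>2(\beta-\gamma)>2(\delta-\epsilon).
\]
Outside the vertices $\alpha\beta\delta$, the angles $\alpha,\beta,\delta$ appear equally often. Suppose they do appear. By $\alpha,\beta>\frac23\pi$ and $\epsilon>\frac13\pi$, the vertices containing $\alpha$ or $\beta$ there have the forms $\alpha\delta^i\epsilon^{3-i}$ and $\beta\delta^j\epsilon^{3-j}$. Comparing their sums gives $\alpha-\beta=(j-i)(\delta-\epsilon)$, so that $j=3$. Then $\delta$ appears more often than $\beta$, a contradiction.

So all other vertices consist of $\gamma$ and $\epsilon$. By $\frac13\pi<\epsilon<\frac23\pi$, they are $\gamma^3$ and one of $\epsilon^4,\gamma\epsilon^3,\epsilon^5$, with $f=24,36,60$ respectively. This is the left column in Proposition \ref{avc}.

\subsection{There Is No Vertex $\alpha^2\cdots$ or $\alpha\beta\cdots$}

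Exactly $f$ vertices contain $\alpha$. By Lemma \ref{count}, we get
\begin{equation}\label{many}
\text{at least $\tfrac12f+6$ vertices of degree $3$ contain $\alpha$.}
\end{equation}
They are among $\alpha\gamma^2,\alpha\gamma\delta,\alpha\gamma\epsilon,\alpha\delta^2,\alpha\delta\epsilon,\alpha\epsilon^2$, and the only incomparable pair is $\alpha\gamma\epsilon,\alpha\delta^2$. A combination with a repeated angle occurs at most $\frac12f$ times. Hence one of $\alpha\delta\epsilon,\alpha\gamma\delta,\alpha\gamma\epsilon$ is a vertex.

The side $[\epsilon\alpha]$ cannot be matched with $[\epsilon\alpha]$ or $[\epsilon\beta]$. So no vertex has three consecutive $\epsilon$, and a vertex of degree $k\ge4$ has at most $\lfloor\frac23k\rfloor\le2(k-3)$ corners $\epsilon$. By \eqref{euler}, this accounts for at most $f-12$ corners. Hence $\epsilon$ appears at some degree $3$ vertex.

The $f$ corners $\beta$ lie at the $\frac12f+2$ vertices without $\alpha$. Call a vertex {\em light} if it has no $\alpha$ and at most one $\beta$, and let $t$ be the number of light vertices. If $\beta>\frac23\pi$, then there are $\frac12f+2-t$ vertices $\beta^2\cdots$, and exactly $2t-4$ corners $\beta$ are at light vertices. By $0\le2t-4\le t$, we get $2\le t\le4$. In particular,
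\begin{equation}\label{manyb}
\text{if $\beta>\tfrac23\pi$, then there are at least $\tfrac12f-2$ vertices $\beta^2\cdots$.}
\end{equation}

\subsubsection*{Case. $\alpha\delta\epsilon$ is a vertex}

There is no vertex $\alpha\gamma\cdots$. The $f$ vertices containing $\alpha$ therefore use up all the $2f$ corners $\delta,\epsilon$, and are all $\alpha\delta\epsilon$. The other vertices consist of $\beta$ and $\gamma$. It follows that $[\beta\epsilon]$ can only be matched with $[\gamma\delta]$, and conversely. So a vertex without $\alpha$ is $\beta^j\gamma^j$, with $j\ge2$. This contradicts $\beta+\gamma=\pi+\sigma$.

\subsubsection*{Case. $\alpha\gamma\delta$ is a vertex}

The degree $3$ vertex containing $\epsilon$ is not comparable with $\alpha\gamma\delta$, so it is $\beta^2\epsilon$. Then $\beta>\frac23\pi$, and every vertex $\beta^2\cdots$ is $\beta^2\epsilon$. At such a vertex, at most one of the two sides $[\beta\gamma]$ is matched with $[\epsilon\alpha]$. So one of them is matched with $[\beta\gamma]$, $[\beta\epsilon]$ or $[\epsilon\beta]$, and its corner $\gamma$ is not at a vertex $\alpha\gamma\delta$. By \eqref{manyb}, we get at least $\frac12f-2$ such corners. Hence $\alpha\gamma\delta$ occurs at most $\frac12f+2$ times, contradicting \eqref{many}.

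\subsubsection*{Case. $\alpha\gamma\epsilon$ is a vertex}

We have $\beta+\delta=\pi+\sigma$. Lemma \ref{ineq} gives $\gamma+\delta<\beta+\epsilon$ and $\beta>\frac23\pi$. By \eqref{manyb} and Lemma \ref{count}, one of $\beta^2\epsilon,\beta^2\gamma,\beta^2\delta$ is a vertex. We make two observations before taking these in turn.

Let $m$ be the number of vertices that contain $\alpha$ and are not $\alpha\gamma\epsilon$. They have the form $\alpha\delta^i\epsilon^j$. Each of $\alpha,\gamma,\epsilon$ appears $m$ times outside the vertices $\alpha\gamma\epsilon$. So if $m>0$, then one of these $m$ vertices has $j\le1$, which means $i\delta=\gamma+\epsilon$ or $i\delta=\gamma$. Therefore
\begin{equation}\label{add}
\text{if $m>0$ and $\gamma<2\delta$, then $\alpha\delta^2$ is a vertex.}
\end{equation}

When $\alpha\delta^2$ is a vertex, we write $x=\gamma-\delta=\delta-\epsilon$, and we have $\alpha-\beta=\pi-\delta-\sigma$. In this situation,
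\begin{equation}\label{xbig}
\text{if $\delta<\tfrac12\pi$ and $2\beta+\delta\le2\pi$, then $x>\epsilon$.}
\end{equation}
Indeed, $\gamma+\epsilon=2\delta<\pi$ gives $\sin\frac{\alpha-\epsilon}2=\sin(\frac\gamma2+\epsilon)>\sin\frac\gamma2$. So $\lambda\sin\frac{\beta-\delta}2>1$ by \eqref{Ic}. The second hypothesis gives $\beta-\delta\le\alpha-\beta<\pi$. Hence $\lambda\sin\frac{\alpha-\beta}2>1$, and \eqref{Ie} gives $x>\epsilon$.

\subsubsection*{Subcase. $\beta^2\epsilon$ is a vertex}

Every vertex $\beta^2\cdots$ is $\beta^2\epsilon$. By \eqref{manyb}, $\alpha\gamma\epsilon$ occurs at most $\frac12f+2$ times. Then $\alpha\delta^2$ is a vertex by \eqref{many}. The vertices give
\[
\alpha=2\pi-2\delta,\quad
\beta=\pi+\sigma-\delta,\quad
\gamma=2\sigma,\quad
\epsilon=2\delta-2\sigma .
\]
Hence $\sigma<\delta<2\sigma$. The inequality $\gamma+\delta<\beta+\epsilon$ says $\sigma<\frac13\pi$, so that $f\ge14$. We claim that
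\[
5\sigma-\pi\le\delta\le\pi-2\sigma .
\]
For $f\ge16$, this follows from $\sigma<\delta<2\sigma$ and $\sigma\le\frac14\pi$. For $f=14$, only one vertex has degree $>3$, so some light vertex has degree $3$. Since $\beta+\gamma+\delta=\frac{13}7\pi$ and $3\gamma=\frac{12}7\pi$, it is $\beta\gamma^2$. Then $\delta=\frac37\pi$, and the claim holds with equalities.

The left inequality says $2(\delta-\epsilon)\le\beta-\gamma$. By \eqref{double} with apex $\alpha$, we get $\delta-\epsilon>\alpha-\pi$. This says $\delta>\pi-2\sigma$, a contradiction.

\subsubsection*{Subcase. $\beta^2\gamma$ is a vertex}

We have $m>0$ and $\gamma=2\delta-2\sigma$. So $\alpha\delta^2$ is a vertex by \eqref{add}. By \eqref{Ie},
\[
\sin\tfrac x2<2\sin\tfrac\epsilon2\cos\tfrac{\delta+\sigma}2<\sin\epsilon,
\]
and hence $x<2\epsilon$. If $x=\epsilon$, then $\delta=\frac23\gamma<\frac49\pi$, contradicting \eqref{xbig}. So $x$ is not an integer multiple of $\epsilon$. Since there are no three consecutive $\epsilon$, it follows that the vertices that are not light are $\alpha\gamma\epsilon$, $\alpha\delta^2$, $\beta^2\gamma$, and possibly $\beta^2\epsilon^j$ with $j\ge2$.

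Let $y$ and $z$ be the numbers of vertices $\beta^2\gamma$ and $\beta^2\epsilon^j$, so that $f=2y+2z+2t-4$. The light vertices contain $m-y$ corners $\gamma$, $f-2m$ corners $\delta$, and at most $m-2z$ corners $\epsilon$. The total number $w$ of these corners satisfies
\[
w\le f-y-2z=y+2t-4 .
\]
By $\beta+2\gamma<2\pi$, every light vertex has degree $\ge4$. So $w\ge4t-(2t-4)$, and $y\ge8$.

On the other hand, at a vertex $\beta^2\gamma$, the side $[\gamma\delta]$ is matched with $[\beta\gamma]$ or $[\beta\epsilon]$. This edge ends at $\gamma\delta\cdots$ or $\delta\epsilon\cdots$, which is light. Each of the two corners at this end determines the vertex $\beta^2\gamma$ that we started from. So $w\ge2y$, and $y\le2t-4\le4$, a contradiction.

\subsubsection*{Subcase. $\beta^2\delta$ is a vertex}

We have $\delta=\frac8f\pi$ and $\beta=\pi-\frac12\delta$. By $\beta>\delta$ and Lemma \ref{bound}, we get $14\le f\le24$. If $m=0$, then the light vertices consist of $\beta$ and $\delta$. They are $\delta^{f/4}$ or $\beta\delta^{(f+4)/8}$. Since light vertices exist, $f$ is $16$, $20$ or $24$. This is the right column in Proposition \ref{avc}.

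It remains to exclude $m>0$. If $\gamma\ge2\delta$, then by $\delta\ge\frac13\pi$,
\[
\alpha-\beta=2\pi-\gamma-(\beta+\epsilon)<2\pi-2\gamma-\delta\le\tfrac13\pi .
\]
Then \eqref{Ie} gives $\gamma-\delta<\epsilon$, a contradiction. So $\gamma<2\delta$, and $\alpha\delta^2$ is a vertex by \eqref{add}. Now \eqref{Ia} and \eqref{Ib} read
\[
\cos(\tfrac34\delta+\tfrac12x)=\lambda\sin\delta\sin\tfrac12x,\qquad
\sin\tfrac32\delta=\lambda\cos\tfrac14\delta\sin x .
\]
Eliminating $\lambda$, we get
\begin{equation}\label{last}
\big(\cos(\tfrac34\delta+x)+\cos\tfrac34\delta\big)\cos\tfrac14\delta=\sin\delta\sin\tfrac32\delta .
\end{equation}
Here $\frac34\delta+x<\pi$, because $\gamma<\beta$.

For $f=14,16$, we use $x>0$ in \eqref{last} to get $\sin\delta\sin\frac34\delta<\cos\frac14\delta$. But the two sides are about $0.95$ and $0.90$ for $f=14$, and are equal for $f=16$. For $f=18,20,22$, we have $x>\frac12\delta$ by \eqref{xbig}. So the left side of \eqref{last} is less than $2\cos\delta$, and $\tan\delta\sin\frac32\delta<2$. But the values are about $4.91$, $2.93$, $2.17$.

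So $f=24$, and \eqref{last} gives $\cos(\frac14\pi+x)=\sqrt2-\frac12\sqrt6$. This number has the Galois conjugate $\sqrt2+\frac12\sqrt6>1$. Hence $x$ is not a rational multiple of $\pi$. The angles are
\[
\alpha=\tfrac43\pi,\quad\beta=\tfrac56\pi,\quad\gamma=\tfrac13\pi+x,\quad\delta=\tfrac13\pi,\quad\epsilon=\tfrac13\pi-x .
\]
Therefore every vertex has as many $\gamma$ as $\epsilon$. It follows that $\alpha\epsilon\cdots=\alpha\gamma\epsilon$ and $\beta\cdots=\beta^2\delta$.

Call a vertex $\alpha\gamma\epsilon$ {\em standard} if its three edges, directed away from it, are
\[
[\alpha\delta]\sim[\gamma\beta],\qquad[\gamma\delta]\sim[\epsilon\beta],\qquad[\epsilon\alpha]\sim[\alpha\epsilon].
\]
Let $P$ be a vertex $\beta^2\delta$. The side $[\delta\alpha]$ at $P$ is matched with $[\beta\gamma]$ or $[\beta\epsilon]$, so it leads to a vertex $Q=\alpha\gamma\epsilon$. At $Q$, one of the sides $[\gamma\beta],[\epsilon\beta]$ is matched with $[\alpha\delta]$. By $\beta\cdots=\beta^2\delta$, the other is matched with $[\gamma\delta]$, and it must be $[\epsilon\beta]$. So $Q$ is standard, and its side $[\gamma\delta]$ leads to a vertex $P'=\beta^2\delta$. The map $P\mapsto P'$ is injective, and hence bijective. Therefore at every vertex $\beta^2\delta$ we have $[\delta\alpha]\sim[\beta\gamma]$ and $[\delta\gamma]\sim[\beta\epsilon]$, and both edges lead to standard vertices.

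Now take any tile. Its corner $\beta$ meets a corner $\delta$ along $[\beta\epsilon]$ or along $[\beta\gamma]$. In the first case, its $\epsilon$ is at a standard vertex. In the second case, its $\gamma$ is at a standard vertex. Then its $\delta$ is at $\beta^2\delta$, its $\alpha$ is at a standard vertex, and its $\epsilon$ is at $\alpha\epsilon\cdots=\alpha\gamma\epsilon$. So every $\epsilon$ is at a vertex $\alpha\gamma\epsilon$, contradicting $m>0$.

This completes the proof of Proposition \ref{avc}.

\section{Tiling from Rhombi}
\label{tiling}

For the left and right columns in Proposition \ref{avc}, we respectively take
\[
(\phi,\theta,\phi',\psi',\psi)=(\epsilon,\beta,\gamma,\delta,\alpha),\quad(\delta,\gamma,\beta,\epsilon,\alpha).
\]
In both columns, the corners $\theta,\psi,\psi'$ appear only at vertices $\theta\psi\psi'$. We will repeatedly use the fact that a topological sphere with a metric locally isometric to the unit sphere is isometric to the unit sphere.

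Both ends of a side $[\psi\psi']$ are $\theta\psi\psi'$, and $\theta$ is not adjacent to $\psi$ or $\psi'$. So $[\psi\psi']\sim[\psi'\psi]$, and the tiles form pairs as on the right of Figure \ref{rhombus}. Erase the common edge in each pair, and forget the vertices $\theta\psi\psi'$. We get a division of the sphere into quadrilaterals with corners $\phi,\phi',\phi,\phi'$. It is marked by the side of each edge on which $\theta$ lies. Since $\phi,\phi'<\pi<\phi+\phi'$, there is a spherical rhombus with these angles. Replacing every quadrilateral by this rhombus keeps the angle sums at the vertices. We get a marked rhombus tiling of the sphere. Together with the pentagon, it determines the original tiling.

Conversely, suppose we have a marked rhombus tiling, and a simple equilateral pentagon with the same $\phi,\phi'$ and with $\theta+\psi+\psi'=2\pi$. Glue copies of the pentagon according to Figure \ref{rhombus}. All angle sums are $2\pi$, so we get a tiling of the sphere.

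Every rhombus tiling has exactly two markings. There are at most two, because the choice at one edge determines the choices at the neighbouring edges. To get both, colour the vertices black and white alternately, which is possible because all faces have an even number of sides. Then direct the edges from black to white, and choose all the left sides or all the right sides.

It remains to find the rhombus tilings.

\subsubsection*{Case. Vertices $\gamma^3$ and $\gamma\epsilon^3$}

Call a corner $\epsilon$ {\em central} if it lies between two other corners $\epsilon$. An edge has two $\gamma$ at one end if and only if it has two $\epsilon$ at the other. So if a rhombus has a central corner, then both its $\gamma$ are at vertices $\gamma^3$, and its other $\epsilon$ is central too. Call such a rhombus central. Every edge from $\gamma^3$ ends at two adjacent $\epsilon$, exactly one of which is central. So the three rhombi around $\gamma^3$ are alternately central and not central. This is impossible, and there is no tiling with $f=36$.

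\subsubsection*{Case. Vertices $\gamma^3$ and $\epsilon^n$, $n=4,5$}

The diagonals joining the corners $\epsilon$ divide the sphere into congruent equilateral triangles, $n$ at each vertex. This is the regular octahedron or icosahedron. So the rhombus tiling is the rhombic dodecahedron or triacontahedron. The reflection in a diagonal of a rhombus preserves the tiling and exchanges the two markings. We get the pentagonal subdivision tilings with $24$ and $60$ tiles.

\subsubsection*{Case. Vertices $\beta^2\delta$, $\delta^n$, and possibly $\beta\delta^3$}

Suppose the rhombi $F_1,\dots,F_j$ have consecutive corners $\delta$ at a vertex $N$. The edge shared by $F_i$ and $F_{i+1}$ ends at $\beta^2\cdots=\beta^2\delta$, where another rhombus $F_i'$ has a corner $\delta$. For $1<i<j$, the second corner $\delta$ of $F_i$ lies between corners $\beta$ of $F_{i-1}'$ and $F_i'$. So this vertex is also $\beta^2\delta$, and $F_{i-1}',F_i'$ share an edge. Hence the second corners $\delta$ of all the $F_i'$ are consecutive at one vertex $S$.

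If $N=\delta^n$ for $n=4$, $5$ or $6$, then the argument goes all the way around $N$, and $S=\delta^n$. The rhombus tiling is the trapezohedron. The reflection in the diagonal of $F_1$ through $N$ exchanges its two markings. We get the earth map tiling with $4n$ tiles.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw[very thick] (0,2) -- (-2.4,1) -- (-1.8,-0.5) -- (0,-1.6) -- (1.8,-0.5) -- (2.4,1) -- cycle;
\draw (0,2) -- (-0.8,0.7) -- (0,-0.3) -- (0.8,0.7) -- (0,2)
      (-0.8,0.7) -- (-1.8,-0.5) (0.8,0.7) -- (1.8,-0.5) (0,-0.3) -- (0,-1.6);
\node at (-1.45,0.8) {\small $F_1$};
\node at (0,0.75) {\small $F_2$};
\node at (1.45,0.8) {\small $F_3$};
\node at (-0.75,-0.4) {\small $F_1'$};
\node at (0.75,-0.4) {\small $F_2'$};
\node at (0,2.3) {\small $N\ (3\delta)$};
\node at (0,-1.9) {\small $S\ (2\delta)$};
\node[left] at (-2.4,1) {\small $Q\ (2\delta)$};
\node[right] at (2.4,1) {\small $Q'\ (2\delta)$};
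\node[left] at (-1.8,-0.6) {\small $P\ (3\delta)$};
\node[right] at (1.8,-0.6) {\small $P'\ (3\delta)$};
\end{tikzpicture}
\caption{The hexagon $H$ and its interior angles.}
\label{half}
\end{figure}

Otherwise we have $f=20$, $\beta=2\delta=\frac45\pi$, and all vertices are $\beta^2\delta$ or $\beta\delta^3$. By \eqref{euler}, some vertex $N$ is $\beta\delta^3$. The argument above gives the hexagon $H$ in Figure \ref{half}, which has a mirror symmetry in $NS$. Its angles are alternately $3\delta$ and $2\delta$. Since $5\delta=2\pi$, the half-turn about the midpoint of $NQ'$ carries $H$ onto the complementary hexagon.

The vertex $S=\delta^2\cdots$ is $\beta\delta^3$. By the mirror symmetry, we may assume that its corner $\delta$ outside $H$ lies along $SP'$. The rhombus with this corner has $\beta$ at $P'$, which fills the outside angle there. So it has $\delta$ at $Q'$. The rhombus with $\beta$ at $N$ also has $\delta$ at $Q'$. Hence the outside angle $3\delta$ at $Q'$ consists of three corners $\delta$. They generate a second copy of $H$, which is the image of $H$ under the half-turn.

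So there is exactly one such rhombus tiling. The half-turn preserves it and exchanges the two sides of the edge $NQ'$, and therefore exchanges the two markings. The trapezohedron with $n=5$ is also made of two copies of $H$, with the second copy generated at $S$ instead of $Q'$. Thus we get the flip modification.

\medskip

We can now finish the proof of the theorem. In the two pentagonal subdivision tilings, the pentagon belongs to the first two rows of Table \ref{values}, and $\theta=\beta>\gamma=\phi'$. In the other tilings, it belongs to the last three rows, and $\theta=\gamma>\delta=\phi$. By Lemma \ref{exist}, there are at most two pentagons for the earth map tiling with $24$ tiles, and at most one for each of the other five patterns. With the regular dodecahedron, this gives at most eight tilings. The same lemma provides the pentagons, so all eight exist. They are distinguished by the number of tiles, the largest degree of a vertex, and the edge length. \qed

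\end{document}
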